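\documentclass[envcountsame]{llncs}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\val}{\mathsf{val}}
\newcommand{\canon}{\mathsf{canon}}
\newcommand{\can}{\mathsf{can}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\down}{\mathsf{down}}

\begin{document}
\pagestyle{plain}
\title{Compressed Tree Canonization\\ with Logarithmic Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Lohrey, Maneth and Peternek showed that unordered trees given by straight-line linear
context-free tree (SLT) grammars can be canonized, and hence tested for isomorphism, in
polynomial time. We give bounds that are optimal up to polylogarithmic factors.
We define a canonical form for which a normal form grammar of size $n$ can be turned, in
deterministic polynomial time, into a grammar of size $O(n\log n)$. If ties in the
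canonical form are broken by a shared random seed, the construction takes time $O(n\log^3 n)$.
A new canonical form is necessary: for the length-lexicographical canon used before, the
worst-case grammar size is $\Omega(n^{3/2})$ and $O(n^{3/2}\log n)$.
Isomorphism itself, for rooted or unrooted trees and arbitrary SLT grammars, is decidable in
linear time with one-sided error. Running times refer to a RAM whose words can hold the size of the tree.
\end{abstract}

\section{Introduction}

The classical way to compare two unordered trees is to order the children of all nodes
canonically and to compare the resulting ordered trees. For explicitly given trees this takes
linear time~\cite{AHU74}, and the canonical tree is exactly as large as the input.
In this paper we ask how much of this survives when the trees are compressed by
straight-line linear context-free tree (SLT) grammars~\cite{BLM08}. Such a grammar shares
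repeated subtrees as well as repeated contexts, and a grammar of size $n$ can produce a tree with
$N=2^{\Theta(n)}$ nodes.

Our starting point is the main theorem of Lohrey, Maneth and Peternek~\cite{LMP15}. From an SLT
grammar for a tree $t$, they construct in polynomial time an SLT grammar for $\canon(t)$, the
reordering of $t$ with the least preorder traversal. They deduce that isomorphism of rooted or
unrooted SLT-compressed trees is decidable in polynomial time. Gasc\'on et al.~\cite{GLMRS20}
extended the rooted case to forest straight-line programs and to associative symbols.
Both results are stated with unspecified polynomials, for the running time and for the
size of the new grammar. The size is a real issue. Sorting siblings canonically never enlarges the
minimal dag of a tree, and it can shrink it considerably~\cite{LMR17}. But two occurrences of the same
context may have to be sorted differently, which destroys sharing.

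We prove the following. In the first two items the input is in the usual normal form, as in~\cite{LMP15}.
For trees of bounded degree this changes $n$ only by a constant factor.
\begin{itemize}
\item There is a canonical form for which a grammar of size $O(n\log n)$ can be constructed in
deterministic polynomial time. For a version of this form that depends on a shared random seed,
the construction takes time $O(n\log^3 n)$ (Theorem~\ref{thm:main}).
\item The tree $\canon(t)$ may need grammars of size $\Omega(n^{3/2})$, even if all nodes have at
most two children. Size $O(n^{3/2}\log n)$ always suffices (Theorem~\ref{thm:llex}).
\item Isomorphism of rooted or unrooted unordered trees given by arbitrary SLT grammars can be decided
in time $O(n)$ with one-sided error (Theorem~\ref{thm:iso}).
\end{itemize}
As is common for compressed strings, see e.g.~\cite{Jez15}, arithmetic on numbers with $O(\log N)$ bits
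has unit cost.

The new canonical form is not defined bottom-up. It sorts siblings by how often they occur in the
\emph{whole} tree. If a context is used with many different arguments, then its fixed subtrees tend to be more
frequent than the subtrees that contain the argument, so that the context can be sorted once for all its uses.
We show that only $O(n)$ isomorphism types violate this rule, and that they can be located quickly.

Several ingredients come from earlier work. Testing tree isomorphism with polynomials goes back to
Miller and Reif~\cite{MR91}, and encodings of trees by Eisenstein polynomials appear
in~\cite{BPS18,Liu21,ADFK24}. Our linear time test evaluates such a polynomial on skeletons as
in~\cite{LMS12}. We also use Rytter's AVL grammars~\cite{Ryt03} and a binary search with markers in the style
of~\cite{WVTP97,BBPV09}. Cutting a spine at the highest subtree that is produced by another nonterminal was used
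for ordered trees in~\cite{LMR16}, and occurrence counts were used for balancing grammars in~\cite{GJL21}.

\section{Preliminaries}

Let $[k]=\{1,\dots,k\}$. Trees are finite, rooted and ordered, and their nodes are labelled with positive
integers. The number of nodes of $t$ is $|t|$, and a single node has height~$0$.
We write $s\cong t$ if $t$ arises from $s$ by reordering children. The classes of $\cong$ are called
\emph{types}, and the type of a node is the type of its subtree. A \emph{canonical form} is a map $f$
on trees such that $f(t)\cong t$, and $s\cong t$ implies $f(s)=f(t)$.

An \emph{SLT grammar} $G$ has exactly one production $A(y_1,\dots,y_k)\to t_A$ for each nonterminal $A$ of
rank $k$. Here $t_A$ is a tree over labels, nonterminals and the parameters $y_1,\dots,y_k$, which are leaves
and occur at most once. The productions are acyclic. Thus $A$ derives a unique tree $\val(A)$ with parameters,
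and the start nonterminal, which has rank $0$, derives the tree $\val(G)$. The size of $G$ is $|G|=\sum_A|t_A|$.
We assume for input grammars that each parameter occurs exactly once, that no nonterminal derives a bare parameter,
and that all nonterminals are reachable. One bottom-up and one top-down pass achieve this in linear time.

\begin{lemma}[\cite{LMS12}]\label{lm:nf}
An SLT grammar $G$ whose terminal nodes have at most $r\ge1$ children can be transformed in polynomial time into an equivalent
SLT grammar of size $O(r|G|)$ whose productions have the forms
\begin{enumerate}
\item[(1)] $Z\to\sigma(A_1,\dots,A_k)$,
\item[(2)] $Z\to B(A)$,
\item[(3)] $C(y)\to\sigma(A_1,\dots,A_i,y,A_{i+1},\dots,A_k)$,
\item[(4)] $B(y)\to B_1(B_2(y))$.
\end{enumerate}
\end{lemma}
Such a grammar is in \emph{normal form}. A nonterminal $C$ as in (3) is a \emph{letter}, and $A_1,\dots,A_k$
are its \emph{sides}. The \emph{argument} of an occurrence of $C$ is the tree substituted for $y$.
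By productions of form (4), each nonterminal of rank $1$ derives a sequence of letters, its \emph{spine}.

A tree is \emph{ranked} if nodes with equal labels have equally many children. Ranked trees are compared
length-lexicographically by their preorder label sequences, and $\canon(t)$ is the least tree $s\cong t$.
It is obtained by sorting the canons of the children increasingly at every node.

\begin{theorem}[{\cite[Section~3]{LMP15}}]\label{thm:lmp}
Given SLT grammars for ranked trees $s$ and $t$, one can in polynomial time compute SLT grammars for
$\canon(s)$ and $\canon(t)$ and compare these two trees.
\end{theorem}
Every tree becomes ranked if each label is paired with the number of children. Hence
Theorem~\ref{thm:lmp} provides a fixed linear order $\prec_0$ on all types that can be evaluated in polynomial time
on SLT grammars.

The next lemma moves the parameter of a letter cheaply. It uses nonterminals of higher rank, which we allow in output grammars.

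\begin{lemma}\label{lm:insert}
For $\sigma,A_1,\dots,A_k$ one can construct productions, in time and size $O((k+1)\log(k+2))$, such that for every $0\le i\le k$ some
nonterminal derives $\sigma(A_1,\dots,A_i,y,A_{i+1},\dots,A_k)$.
\end{lemma}

\begin{proof}
The nonterminal $I_{a,b}$ will derive $\sigma(A_1,\dots,A_a,y_a,\dots,y_b,A_{b+1},\dots,A_k)$.
Start with $I_{0,k}(y_0,\dots,y_k)\to\sigma(y_0,\dots,y_k)$. For each $I_{a,b}$ with $a<b$ let
$c=\lfloor (a+b)/2\rfloor$ and add
\begin{align*}
I_{a,c}(y_a,\dots,y_c)&\to I_{a,b}(y_a,\dots,y_c,A_{c+1},\dots,A_b),\\
I_{c+1,b}(y_{c+1},\dots,y_b)&\to I_{a,b}(A_{a+1},\dots,A_{c+1},y_{c+1},\dots,y_b).
\end{align*}
Each round of halving adds size $O(k)$, and $I_{i,i}$ is as required. \qed
\end{proof}

\noindent{\bf Machine Model.}\quad
Throughout, $n$ is the total size of the input grammars, $N$ is the size of the largest tree they produce, and $U$ is $N$ plus
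the largest label. We use a RAM with words of $\Theta(\log(n+U))$ bits. Arithmetic operations, including multiplication and
division, and drawing a random word take constant time.

\section{Isomorphism of SLT-Represented Trees in Linear Time}

\subsection{Fingerprints}

We assign to each tree $t$ a polynomial $P_t\in\mathbb{Z}[x]$ by
\[
P_{\sigma(t_1,\dots,t_k)}=4\sigma+2+x\cdot\prod_{i=1}^k P_{t_i}.
\]
The following argument is known~\cite{BPS18,Liu21,ADFK24}.

\begin{lemma}\label{lm:poly}
$P_s=P_t$ if and only if $s\cong t$.
\end{lemma}

\begin{proof}
Clearly $P_t$ depends only on the type of $t$. By induction, $P_t$ is monic of degree $|t|$ and congruent to $x^{|t|}$
modulo $2$. Its constant term is not divisible by $4$, so it is irreducible by Eisenstein's criterion. The constant term
determines the root label $\sigma$, and the factorization of $(P_t-4\sigma-2)/x$ determines the multiset of the $P_{t_i}$.
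The claim follows by induction. \qed
\end{proof}
Let $M=2^{c\lceil\log U\rceil}$ for a large constant $c$. Choose $z\in[M]$ and $m\in\{M+1,\dots,2M\}$
uniformly and independently. The \emph{fingerprint} of $t$ is $\varphi(t)=P_t(z)\bmod m$.
We do not require $m$ to be prime, since searching for a prime of this length would be too slow.

\begin{lemma}\label{lm:fp}
Let $T$ be a set of at most $U$ trees whose sizes and labels are at most $U$. With probability at least $3/4$, any two
trees of different types in $T$ have different fingerprints.
\end{lemma}

\begin{proof}
Let $Q$ be the product of the polynomials $P_s-P_t$ for $s,t\in T$ with $s\not\cong t$. It is nonzero by Lemma~\ref{lm:poly}
and has degree at most $U^3$. So $D=|Q(z)|$ is zero with probability at most $U^3/M$. Fix $z$ with $D\ne0$.
By induction, $0<P_t(z)\le(4U+2+z)^{|t|}\le(2M)^U$, and hence $\log D\le L:=U^3\log(2M)$.
A number $d$ divides $m$ with probability at most $2/d$. Summing over the prime divisors $p$ of $D$ gives
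\[
\mathbb{E}[\log\gcd(m,D)]\le\sum_{p\mid D}\sum_{j\ge1}\frac{2\log p}{p^j}\le4\sum_{p\mid D}\frac{\log p}{p}=O(\log L).
\]
In the last sum, the primes $p\le L$ contribute $O(\log L)$ by Mertens' estimate, and the others contribute at most $(\log D)/L\le1$.
If $m$ divides $D$, then $\log\gcd(m,D)>\log M$. By Markov's inequality this has probability
$O(\log L/\log M)=O((\log c)/c)$. For large $c$ the total error is at most $1/4$. \qed
\end{proof}

\subsection{Rooted and Unrooted Trees}

\begin{theorem}\label{thm:iso}
Given two SLT grammars, one can test in time $O(n)$ whether their trees are isomorphic as rooted unordered trees,
and whether they are isomorphic as unrooted unordered trees. Isomorphic trees are always accepted, and
non-isomorphic trees are rejected with probability at least $3/4$.
\end{theorem}

\begin{proof}
Let $t$ be one of the two trees. For an edge $\{u,v\}$ of $t$, the \emph{message} from $u$ to $v$ is $(|s|,\varphi(s))$, where $s$ is the
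component of $u$ after deleting the edge, rooted at $u$.

A \emph{network} is an unrooted tree with at least one dangling edge. The dangling edges are its \emph{ports}. Each node
sends along each of its edges a pair that is computed from the pairs arriving on its other edges. Second components are taken modulo $m$.
There are three kinds of nodes.
\begin{itemize}
\item A \emph{constant} has degree $1$ and sends a fixed pair.
\item A \emph{link} has degree $2$. For each direction it has a map of the form $(\ell,x)\mapsto(\ell+\ell_0,\alpha x+\beta)$.
\item A \emph{product node} has data $(\sigma,\ell,\pi)$. From the pairs $(\ell_i,x_i)$ it computes
$(1+\ell+\sum_i\ell_i,\ 4\sigma+2+z\pi\prod_i x_i)$.
\end{itemize}
For $A$ of rank $k$, the tree $\val(A)$ is a network of product nodes with $\ell=0$ and $\pi=1$. It has one port above the root and one for each
parameter.

We \emph{reduce} a network by the following steps. A product node of degree $1$ or $2$ becomes a constant or a link.
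A constant is absorbed by its neighbour, if it has one: a product node updates $\ell$ and $\pi$, and a link becomes a constant.
Two adjacent links are composed. These steps take linear time in total, and they preserve the function computed at each port.
A reduced network is a single constant, or it has neither nodes of degree $1$ nor adjacent nodes of degree $2$. With $k+1$ ports it therefore has size $O(k+1)$.

Process the nonterminals bottom-up. Let $W_A$ be obtained from $t_A$ by replacing each nonterminal by a copy of its reduced network.
An occurrence of rank $k$ has $k$ children in $t_A$, so $W_A$ has size $O(|t_A|)$. Reducing a copy of $W_A$ gives the reduced network of $A$.
The total time is $O(n)$. A first run that ignores second components yields $N$, and hence $M$.
A second run yields $\varphi(t)$. By Lemma~\ref{lm:fp} this settles the rooted case.

For the unrooted case, recall that $t$ has either a unique edge that splits it into halves of equal size, or a unique node
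whose removal leaves only components of size less than $|t|/2$, but not both. In the first case let $t^\circ$ consist of a new root with the two
halves as children. Its label is one more than the largest label in the two input trees.
In the second case let $t^\circ$ be $t$ rooted at that node. The unrooted versions of $t_1$ and $t_2$ are
isomorphic if and only if $t_1^\circ\cong t_2^\circ$. So it suffices to compute $\varphi(t^\circ)$.

We descend in the derivation of $t$. We maintain an occurrence of a nonterminal $A$ and the messages that enter it through its ports,
all of which have size less than $|t|/2$. Initially $A$ is the start nonterminal and its port receives the neutral pair $(0,1)$.
Two traversals of $W_A$, with prefix and suffix products at the product nodes, give the messages in both directions on all edges of $t_A$
in time $O(|t_A|)$. If some edge carries a message of size $|t|/2$, then its two messages determine $\varphi(t^\circ)$.
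Otherwise, direct each edge towards the larger side. All ports point inwards, so some non-parameter node of $t_A$ is a sink. It receives only messages of size less than $|t|/2$.
If it is a terminal, then it is the root of $t^\circ$, and its incoming messages determine $\varphi(t^\circ)$. If it is a nonterminal, we continue there.
No nonterminal is visited twice, so the descent takes time $O(n)$. \qed
\end{proof}

\section{Canonizing SLT-Represented Trees}\label{sec:can}

\subsection{Ordering by Frequency}

A non-root node is \emph{heavy} if its subtree is strictly higher than the subtrees of all its siblings. The other non-root nodes are \emph{light}.
For a tree $t$ and a type $\tau$, let $\occ(\tau)$ be the number of light nodes of type $\tau$ in $t$.
Given a linear order $\prec$ on types, we obtain $\can_\prec(t)$ by ordering the children of every node as follows:
\begin{quote}
The light children come first, by decreasing value of $\occ$, with ties broken by~$\prec$. The heavy child, if there is one, comes last.
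\end{quote}
By induction on the height, subtrees of the same type become equal. Heaviness and $\occ$ are invariant under isomorphism,
so $\can_\prec$ is a canonical form.

We use two orders. Let $\can=\can_{\prec_0}$. For an infinite bit string $\rho$, the \emph{seed}, let $\can_\rho(t)=\can_\prec(t)$,
where $\prec$ compares fingerprints first and uses $\prec_0$ for equal fingerprints. Here $z$ and $m$ are read from the first $2\log M$ bits of $\rho$.
Since $M$ depends only on the type of $t$, the map $\can_\rho$ is a canonical form for every $\rho$.

For the rest of this section, fix a grammar $G$ in normal form and let $t=\val(G)$.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] An SLT grammar of size $O(n\log n)$ for $\can(t)$ can be constructed from $G$ in deterministic polynomial time.
\item[(b)] Given $G$ and a random seed $\rho$, one can construct in time $O(n\log^3 n)$ an SLT grammar of size $O(n\log n)$ that, with probability at least $3/4$, produces $\can_\rho(t)$.
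\end{enumerate}
\end{theorem}
We describe the algorithm for (b) and derive (a) at the end. By Lemma~\ref{lm:fp} we may assume that subtrees of $t$ of different types have different
fingerprints. For other seeds we simply stop the algorithm when it exceeds the time or size bound. Thus we can identify and compare types by
their fingerprints. Sets of types are kept in balanced search trees.

\subsection{Spine Lists}

For a letter $C$ let $a(C)$ be the maximal height of its sides, or $-1$ if it has none.
An occurrence of $C$ whose argument has height $h$ has \emph{mode} $>$, $=$ or $<$ according to whether $h>a(C)$, $h=a(C)$ or $h<a(C)$.
The mode determines which child, if any, is heavy. We introduce three copies of each letter, one for each mode. A copy with mode $>$ is a \emph{heavy letter},
since it stands for occurrences with a heavy argument. The other copies are \emph{light letters}.

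A \emph{list} is a sequence of nonterminals of rank $1$, its \emph{entries}. It is read from bottom to top and stands for their composition.
We keep a list in the leaves of a persistent AVL tree whose inner nodes are new nonterminals with productions of form (4), as in~\cite{Ryt03}.
For lists with $O(n)$ entries, concatenating two lists or extracting a sublist takes time $O(\log n)$ and creates $O(\log n)$ nonterminals.

With every nonterminal $X$ of rank $1$ we create a twin $X^>$ that derives the same spine with all modes changed to $>$.
We also store how $X$ acts on heights and on fingerprints. These maps have the forms $h\mapsto\max(h+d,e)$, where $d$ is the length of the spine,
and $x\mapsto\alpha x+\beta$. Each AVL node moreover counts the entries below it that are light letters. All this costs $O(1)$ per nonterminal, or $O(k+1)$
for a letter with $k$ sides. Given the height and fingerprint of a tree to which a list is applied, one descent in the AVL tree yields the spine position
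of the $i$-th light letter and the height and fingerprint of its argument.

A list is \emph{adapted to $h$} if each entry is a light letter or derives only heavy letters, no two entries of the second kind are adjacent,
and all letters carry their true mode when the list is applied to a tree of height $h$.
The values $a(C)$ of the light letters of such a list increase strictly, so it has $O(n)$ entries.

\begin{lemma}\label{lm:lists}
In time $O(n\log^2 n)$, and with $O(n\log n)$ new nonterminals, one can compute for each production $Z\to B(A)$ a list $L_Z$ for the spine of $B$
that is adapted to the height of $\val(A)$.
\end{lemma}

\begin{proof}
We first show how a list adapted to $0$ can be adapted to a given $h\ge0$. Let $C_0,C_1,\dots$ be its spine, from the bottom, and let $e_j$ be the height
of the argument of $C_j$ for input height $0$. For input height $h$ this height is $\max(h+j,e_j)$. So heavy letters stay heavy.
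If $C_j$ is light, then $e_{j+1}=a(C_j)+1$, and $C_j$ stays light if and only if $h\le e_{j+1}-(j+1)$.
The right-hand side is non-decreasing in $j$. Hence a binary search over the light letters finds the lowest $C_j$ that stays light.
The subtree produced by $C_j$ has height $a(C_j)+1$ for both inputs, so no mode above $C_j$ changes.
We correct the mode of $C_j$. We replace the sublist below $C_j$, if it is nonempty, by the single entry $X^>$, where $X$ is the root of its AVL tree.
If no letter stays light, we replace the whole list in this way.

Now compute bottom-up a list adapted to $0$ for each nonterminal of rank $1$ of $G$.
For $B(y)\to B_1(B_2(y))$, adapt the list of $B_1$ to the height that $B_2$ produces from input height $0$, and put it on top of the list of $B_2$.
If two entries of the second kind meet, merge them by one new production. Finally, for $Z\to B(A)$, adapt the list of $B$ to the height of $\val(A)$.
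Each step takes time $O(\log^2n)$ and creates $O(\log n)$ nonterminals. \qed
\end{proof}

\subsection{Finding the Exceptional Types}

Let $Z\to B(A)$ be a production and apply $L_Z$ to $\val(A)$. The arguments $t_1,\dots,t_k$ of the light letters, from bottom to top, are the
\emph{joints} of $Z$. Each of them occurs at a light node of $t$. There may be $\Theta(n^2)$ joints in total, so we cannot afford to visit them all.
We refer to the joint $t_i$ by the pair $(Z,i)$. Let $K_0$ consist of the types of $\val(Z)$ for all nonterminals $Z$ of rank $0$, and the types of
their topmost joints. Then $|K_0|\le2n$.

The \emph{heavy path} of a tree starts at its root and follows heavy children as long as possible.
The \emph{twigs} of the tree are the subtrees rooted at light children of nodes on this path.

\begin{lemma}\label{lm:twigs}
Let $Z$ have rank $0$. All twigs of $\val(Z)$ have types in $K_0$. If $Z$ has joints $t_1,\dots,t_k$, then $t_{i-1}$ is a twig of $t_i$ for $1<i\le k$, and
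all other twigs of $t_1,\dots,t_k$ have types in $K_0$.
\end{lemma}

\begin{proof}
We use induction on the grammar. If $Z\to\sigma(A_1,\dots,A_l)$, then each twig is some $\val(A_j)$ or a twig of some $\val(A_j)$.
Let $Z\to B(A)$, and let $s$ be $\val(Z)$ or a joint of $Z$. The heavy path of $s$ follows the spine down to the next light letter, or to the root of $\val(A)$ if there
is none. Then it ends, or it continues as the heavy path of a side or of $\val(A)$, where the induction hypothesis applies.
The remaining twigs are sides, except for the argument of that light letter. This argument is $t_{i-1}$ if $s=t_i$, and it is the topmost joint if $s=\val(Z)$. \qed
\end{proof}
Thus a tree $\val(Z)$ or a joint has at most one twig whose type is not in $K_0$. If the tree has type $\tau$ and this twig exists, we denote
the type of the twig by $\down(\tau)$. It depends only on $\tau$.
For a set $K\supseteq K_0$, the \emph{$K$-tail} of $\tau$ is the sequence $\tau,\down(\tau),\down^2(\tau),\dots$, continued as long as the next type
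is defined and not in $K$. By Lemma~\ref{lm:twigs}, the $K$-tail of the type of a joint $t_i$ consists of the types of
\begin{equation}\label{eq:tail}
t_i,t_{i-1},\dots,t_{j+1},
\end{equation}
where $j<i$ is maximal such that the type of $t_j$ is in $K$, and $j=0$ if there is no such index.

\begin{lemma}\label{lm:tails}
Let $K\supseteq K_0$ be a set of $O(n)$ types, each given by a nonterminal of rank $0$ or by a joint.
The lengths of the $K$-tails of all elements of $K$ can be computed in time $O(n\log^3 n)$.
\end{lemma}

\begin{proof}
In this proof we identify trees with their types. The \emph{level} $\lambda(s)\le n$ of a tree $s$ is the number of nonterminals of rank $0$ of $G$ whose
trees are lower than $s$. The joints of a nonterminal have strictly increasing levels: if $t_i$ is the argument of the light letter $C$, then the height of $t_i$ is at most
$a(C)$, the height of $t_{i+1}$ exceeds $a(C)$, and $a(C)$ is the height of a side.
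Let $\beta=\lceil\log(n+1)\rceil$ and write $\lfloor x\rfloor_b=2^b\lfloor x/2^b\rfloor$.

We process $K$ by increasing height. Once the tail length of $\kappa\in K$ is known, we \emph{mark}, for each $0\le b\le\beta$, the lowest element of its $K$-tail
whose level is at least $\lfloor\lambda(\kappa)\rfloor_b$. With a marked type we store the length of its own $K$-tail, which is a final part of the $K$-tail of $\kappa$.

If $\kappa$ is given by a nonterminal, then its tail has length $1$. Let $\kappa$ be given by a joint $t_i$.
The \emph{witness} of a number $x$ is the lowest of $t_1,\dots,t_{i-1}$ with level at least $x$. Call $x$ \emph{good} if its witness exists and is marked.
Start with $x=0$. For $b=\beta-1,\dots,0$, replace $x$ by $x+2^b$ if this number is good.
If the final $x$ is not good, return $i$. Otherwise let $t_p$ be its witness. Return $i-p$ if $t_p\in K$, and return $i-p$ plus the stored tail length of $t_p$ if $t_p\notin K$.

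Let $j$ be as in~\eqref{eq:tail}. We show that the result is $i-j$. If $j=0$, then every $t_p$ with $p<i$ lies outside $K$ and has tail length $p$, so the result is $i$.
Let $j>0$ and $H=\lambda(t_j)$. We claim that $\eta=\lfloor H\rfloor_b$ is good for every $0\le b\le\beta$.
Its witness is some $t_r$ with $r\le j$. Let $q\ge r$ be minimal with $t_q\in K$. Then $q\le j$, so $\eta\le\lambda(t_q)\le H$ and
therefore $\lfloor\lambda(t_q)\rfloor_b=\eta$. By~\eqref{eq:tail}, $t_r$ is the lowest element of the $K$-tail of $t_q$ with level at least $\eta$.
So $t_r$ was marked when $t_q$ was processed, which proves the claim.

In particular $0$ is good, so $x$ is always good. Moreover, $x\ge\lfloor H\rfloor_b$ holds after step $b$. Indeed, before this step $x$ is a multiple of $2^{b+1}$ and at least
$\lfloor H\rfloor_{b+1}$. So either $x>H$, or $\lfloor H\rfloor_b\in\{x,x+2^b\}$ and the claim applies.
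At the end $x\ge H$, and so $p\ge j$. If $p=j$, then $t_p\in K$. If $p>j$, then $t_p\notin K$ and its tail has length $p-j$. In both cases we return $i-j$.

Each $\kappa$ needs $O(\log n)$ binary searches among joints, and each of these takes time $O(\log^2 n)$. \qed
\end{proof}
Call a type $\tau$ \emph{branching} if $\tau=\down(\tau')$ for at least two different types $\tau'$ of joints. From now on, let $K$ consist of $K_0$ and all branching types.

\begin{lemma}\label{lm:K}
We have $|K|\le4n$, and $K$ can be computed in time $O(n\log^3n)$.
\end{lemma}

\begin{proof}
Read the $K_0$-tails of the elements of $K_0$ from bottom to top, as words over the set of types. Since topmost joints have types in $K_0$, the type of every joint occurs
in one of these words. Since $\down$ is a function, two words with a common symbol agree up to and including that symbol.
So the non-root nodes of the trie of these words correspond bijectively to the types that occur in them.
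The leaves are the elements of $K_0$, and the branching types are the non-root nodes with at least two children. There are fewer than $|K_0|$ of these.

By Lemma~\ref{lm:tails} we know the lengths of the words, and by~\eqref{eq:tail} we can access any symbol in time $O(\log n)$.
Agreement at one position implies agreement at all earlier positions. Hence binary search finds the longest common prefix of two words in time $O(\log^2n)$.
Sort the words lexicographically by fingerprints. The branching types are the last symbols of the nonempty longest common prefixes of neighbouring words. \qed
\end{proof}
Outside $K$, a light node can occur in only one way.

\begin{lemma}\label{lm:unique}
Let $\tau\notin K$ be the type of a light node of $t$. Then the parents of all light nodes of type $\tau$ have the same type, and each of these parents has exactly one
child of type $\tau$. If $\tau$ lies on the $K$-tail of $\kappa\in K$, then $\occ(\tau)=\occ(\kappa)$.
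\end{lemma}

\begin{proof}
Let $u$ be a light node of type $\tau$. Since $\tau\notin K_0$, the node $u$ is not the root of an occurrence of a nonterminal of rank $0$.
So it is the root of an occurrence of a joint, and this joint is not topmost. Let $u'$ be the root of the next higher joint.
Then $u'$ is light, $u$ is the root of a twig of $u'$, and the type $\tau'$ of $u'$ satisfies $\down(\tau')=\tau$.
As $\tau$ is not branching, $\tau'$ does not depend on $u$. A tree of type $\tau'$ has exactly one twig of type $\tau$.
This determines the type of the parent of $u$. A sibling of $u$ of type $\tau$ would give a second such twig.

Conversely, every light node of type $\tau'$ has exactly one twig of type $\tau$, and heavy paths that start at different light nodes are disjoint.
Thus $u\mapsto u'$ is a bijection between the light nodes of types $\tau$ and $\tau'$, and $\occ(\tau)=\occ(\tau')$. Induction along the tail gives the last statement. \qed
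\end{proof}

\subsection{Constructing the Canonical Grammar}

\begin{proof}[of Theorem~\ref{thm:main}]
Compute $K$, and apply Lemma~\ref{lm:tails} to it. We first build a grammar $G'$ for a tree isomorphic to $t$, and then sort its right-hand sides.

\medskip\noindent\emph{Step 1: cutting the spines.}
The grammar $G'$ has a nonterminal $\langle\kappa\rangle$ of rank $0$ for each $\kappa\in K$. We choose a representative of $\kappa$, which is a nonterminal
of $G$ if possible and a joint otherwise. If the representative has a production of form (1), we copy this production.
Otherwise it is a joint $t_i$ of some $Z\to B(A)$, or it is such a $Z$ itself. In the latter case let $i-1$ be the number of joints of $Z$, and read
``the $i$-th light letter'' as the upper end of $L_Z$. Let $j<i$ be maximal such that the type $\kappa'$ of $t_j$ is in $K$, or $j=0$ if there is no such index.
We know $j$ from the tail length.
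\begin{itemize}
\item If $j>0$, we set $\langle\kappa\rangle\to X(C'(\langle\kappa'\rangle))$. Here $C'$ is a new \emph{private} copy of the $j$-th light letter of $L_Z$, and $X$ derives the sublist strictly between
the $j$-th and the $i$-th light letter. We omit $X$ if this sublist is empty.
\item If $j=0$, we set $\langle\kappa\rangle\to X(A)$, where $X$ derives the sublist below the $i$-th light letter.
\end{itemize}
In the second case the lowest letter of $L_Z$ is heavy, so the sublist is nonempty. Indeed, otherwise $t_1=\val(A)$. This contradicts $j=0$ if $i>1$, and it contradicts the choice of the representative if $i=1$.

Finally, we replace each nonterminal of rank $0$ of $G$, in all right-hand sides, by the nonterminal for its type. The start nonterminal is the one for the type of $t$, and we delete
unreachable nonterminals. Every $\langle\kappa'\rangle$ reachable from the right-hand side of $\langle\kappa\rangle$ belongs to a type of smaller height. So $G'$ is acyclic.
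By induction, $\langle\kappa\rangle$ derives a tree of type $\kappa$, and every letter is used with its true mode. Moreover:
\begin{quote}
$(*)$ Each occurrence of a non-private light letter in the spine of the right-hand side of $\langle\kappa\rangle$ has an argument whose type is not in $K$ and lies on the $K$-tail of~$\kappa$.
\end{quote}

\noindent\emph{Step 2: counting.}
By $(*)$, each light node of $\val(G')$ with a type $\kappa\in K$ is the root of an occurrence of $\langle\kappa\rangle$.
Whether such an occurrence is light can be read off from the production that introduces it, using heights and modes.
One top-down pass computes how often each production is used. This gives $\occ(\kappa)$ for all $\kappa\in K$.

\medskip\noindent\emph{Step 3: sorting.}
We can now sort the right-hand sides of form (1), and the sides of each letter. It remains to place the parameters.

\medskip\noindent\emph{Claim.}
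For each letter $C$ of $G'$, the argument has the same canonical position among the sorted sides in all occurrences of $C$.

\medskip\noindent
If $C$ is heavy, the argument comes last. The claim is also clear if all arguments of $C$ have the same type, which includes the private letters.
So let $C$ be light and non-private, with arguments of at least two types. Consider any occurrence of $C$. Let $\tau$ be the type of its argument, and let $\pi$ be the type of the node that it creates.
By $(*)$ and Lemma~\ref{lm:unique}, $\occ(\tau)$ equals the number of nodes of type $\pi$.
Let $\xi$ be the type of a light side of $C$. Every node of type $\pi$ has a light child of type $\xi$. So does a node created by an occurrence of $C$ whose argument does not have type $\tau$,
and such a node does not have type $\pi$. Hence $\occ(\xi)>\occ(\tau)$. So in every occurrence the argument is the last light child. This proves the claim.

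\medskip
By the claim, one occurrence of each letter suffices to determine the position. A top-down pass selects one occurrence of each nonterminal of rank $1$.
It records the fingerprint of its argument and the nonterminal $\langle\kappa\rangle$ to whose spine it belongs.
For a non-private light letter, the argument has frequency $\occ(\kappa)$ by $(*)$ and Lemma~\ref{lm:unique}. For a private letter, the type of the argument is in $K$.
So we find the position by binary search among the sorted sides. The resulting grammar produces $\can_\rho(t)$.

\medskip\noindent\emph{Size and time.}
There are $O(n\log n)$ productions of form (4). The productions of the nonterminals $\langle\kappa\rangle$ have total size $O(n)$, since each production of form (1) of $G$ is copied at most once.
Private copies are not written out. They are pointers to a letter of $G$ and a mode, and in Step 2 their counts are added up first.
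For each letter of $G$ and each mode, we sort the sides once and apply Lemma~\ref{lm:insert}. This provides all required right-hand sides of form (3) in total size $O(n\log n)$.
The running time is dominated by Lemmas~\ref{lm:tails} and~\ref{lm:K}. This proves (b).

For (a), note that fingerprints were used only to test equality of types and to compare types by $\prec$. All trees involved are joints or trees $\val(Z)$, and we have SLT grammars of
polynomial size for them. So we can use Theorem~\ref{thm:lmp} and the order $\prec_0$ instead. \qed
\end{proof}
Together with Lemma~\ref{lm:nf} we obtain:

\begin{corollary}
From an arbitrary SLT grammar of size $n$ for a tree $t$ in which each node has at most $r$ children, one can construct in polynomial time an SLT grammar of size $O(rn\log n)$ for $\can(t)$.
\end{corollary}

\section{The Size of Length-Lexicographical Canons}

We now show that Theorem~\ref{thm:main} fails for the canonical form of~\cite{LMP15}, and we determine the exponent of its blow-up.

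\begin{theorem}\label{thm:llex}
\begin{enumerate}
\item[(a)] For infinitely many $n$ there is a normal form grammar of size $n$ for a ranked tree $t$ with at most two children per node, such that every SLT grammar for $\canon(t)$ has size $\Omega(n^{3/2})$.
\item[(b)] From a normal form grammar of size $n$ for a ranked tree $t$ one can construct in polynomial time an SLT grammar of size $O(n^{3/2}\log n)$ for $\canon(t)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $q\ge2$. We use binary labels $h,f_1,\dots,f_q$, unary labels $a,s,g_1,\dots,g_q$, and a leaf label $e$. For $b,v\in[q]$ define the contexts
\begin{align*}
Y_b(y)&=f_b(S_{b,q},f_b(S_{b,q-1},\cdots f_b(S_{b,1},y)\cdots)),\\
B_v(y)&=g_v(Y_q(g_v(Y_{q-1}(\cdots g_v(Y_1(y))\cdots)))).
\end{align*}
The trees $S_{b,i}$ are defined from bottom to top. Let $w_{b,i}$ be the number of nodes other than $y$ in the right sibling subtree of $S_{b,i}$ in $B_v$. This number does not depend on $v$.
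Let $S_{b,i}=s(a^{w_{b,i}+2i-1}(e))$. Finally, let $t$ be a binary tree of $h$-nodes whose leaves are replaced by the $q^2$ trees
$t_{v,c}=B_v(a^{2c-1}(e))$ for $v,c\in[q]$.

Each $w_{b,i}$ is twice its predecessor plus a number in $[2q+3]$, starting from $w_{1,1}=0$. Given nonterminals for $a^j(y)$ with $j\le2q+3$, each $S_{b,i}$ thus costs $O(1)$ further productions.
Each $Y_b$ and each $B_v$ costs $O(q)$ productions. Hence $t$ has a normal form grammar of size $n=\Theta(q^2)$.

In $t_{v,c}$, the tree $S_{b,i}$ has $w_{b,i}+2i+1$ nodes and its sibling has $w_{b,i}+2c$ nodes. So in the canon, $S_{b,i}$ comes first if and only if $i<c$.
Let $W$ be the preorder label sequence of $\canon(t)$ with $h$, $a$ and $e$ erased. The part of $W$ that belongs to $t_{v,c}$ lies in
\[
g_vX_{q,c}\,g_vX_{q-1,c}\cdots g_vX_{1,c}\,s^*,\qquad\text{where } X_{b,c}=f_b^{\,q-c+1}(f_bs)^{c-1}.
\]
Each of the $q^2(q-1)$ words $g_vX_{b,c}\,g_v$ with $b\ge2$ occurs exactly once in $W$, and two of these occurrences share at most one position.

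Let $G'$ be an SLT grammar for $\canon(t)$. As in~\cite{BLM08}, cut the preorder sequence of each nonterminal at its parameters and introduce a string nonterminal for each piece.
A node with $d$ children in a right-hand side contributes at most $d+1$ symbols. After erasing $h,a,e$, we get a straight-line string grammar for $W$ of size at most $2|G'|$.
For each of the above occurrences, take the lowest node of the derivation tree that covers it. Some boundary between two consecutive children of this node lies strictly inside the occurrence.
The nonterminal of this node appears only once in the derivation tree, because the word occurs only once in $W$.
Hence different occurrences yield different boundaries in the right-hand sides, and $2|G'|\ge q^2(q-1)$.

(b) In a spine, call an occurrence of a letter a \emph{record} if it has a side with more nodes than every side below it. The argument of any other occurrence is larger than all its sides,
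so it comes last in the canon. The records of a spine are pairwise different letters. For $B(y)\to B_1(B_2(y))$, the records of $B$ are those of $B_2$ together with an upper part of those of $B_1$.
As in Lemma~\ref{lm:lists}, we therefore obtain AVL lists for all spines with $O(n\log n)$ nonterminals in total. Their entries are records, and twins in whose spines each letter has sorted sides and the parameter last.

Let the weight $w(X)$ of an AVL node $X$ be the total number of sides of the record entries below it. Then $w(X)\le n$.
When $X$ is applied to a tree $s$, we count for each of these records the sides whose canons are at most the canon of its argument. We call the vector of these counts the \emph{pattern} of $X$ on $s$.
It determines how the spine of $X$ is sorted.

For every context $D$, the inequality $\canon(s)\le\canon(s')$ implies $\canon(D(s))\le\canon(D(s'))$. To see this, replace in $\canon(D(s'))$ the subtree that stems from $s'$ by $\canon(s)$. This gives a reordering of $D(s)$ that is not larger.
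Hence each coordinate of the pattern is monotone in $\canon(s)$. The sum of the coordinates lies between $0$ and $w(X)$, so $X$ has at most $w(X)+1$ patterns.

For each production $Z\to B(A)$, traverse the AVL tree of $B$ and compute the patterns that arise from the argument $\val(A)$, using Theorem~\ref{thm:lmp}.
Introduce one nonterminal, with a production of constant size, for each pair of an AVL node and a pattern that arises.
Nodes of weight at most $\sqrt n$ contribute $O(n^{3/2}\log n)$ pairs. Each of the at most $n$ traversals meets at most $\sqrt n$ nodes of larger weight on each of $O(\log n)$ levels, so these contribute $O(n^{3/2}\log n)$ pairs as well.
Right-hand sides of form (1) are sorted directly, and Lemma~\ref{lm:insert} provides the sorted letters in size $O(n\log n)$. \qed
\end{proof}
The proof of (a) uses $\Theta(\sqrt n)$ labels. It applies to every canonical form that sorts siblings by increasing size, however ties are broken.

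\section{Open Problems}

We do not know whether some canonical form admits grammars of size $O(n)$ that can be constructed in polynomial time.
Our near-linear construction needs a shared seed, and our linear time isomorphism test is randomized. It would be desirable to reach these running times without randomness.
Finally, our algorithms compute with numbers of $\Theta(\log(n+U))$ bits, which can be linear in $n$. We do not obtain a near-linear bound on the number of bit operations.

\end{document}
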